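\documentclass[a4paper]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\def\Ric{\mathrm{Ric}}
\def\cH{\mathcal{H}}
\def\cD{\mathcal{D}}

\begin{document}

\title{\Large\textbf{An inventory of Pandora's box:\\
Kundt vacua of Conformal Killing Gravity\\ with constant Ricci eigenvalues}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We find all four-dimensional non-Einstein Kundt vacua of Conformal Killing Gravity (CKG) whose Ricci tensor is aligned and has constant eigenvalues. This covers every degenerate Kundt vacuum with constant scalar invariants. There are seven families. They extend the known waves and include vacua with Ricci tensor of type III, waves with non-constant Weyl invariants, and waves on $dS_3\times\mathbb{R}$ and on warped backgrounds. It follows that a vacuum with the curvature invariants of de Sitter space is Einstein. In arbitrary dimension we determine all wave profiles on a class of Einstein and product backgrounds, and prove the conjecture of Hervik and Pantohan that every generalised Defrise spacetime is a CKG vacuum.
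\end{abstract}

\section{Introduction}
In general relativity the cosmological constant is put into the field equations by hand. Harada \cite{Harada} has proposed a third-order theory in which it is a constant of integration. The vacuum equations are
\begin{equation}
\nabla_{(\alpha}R_{\mu\nu)}-\tfrac13 g_{(\mu\nu}\nabla_{\alpha)}R=0,
\end{equation}
where $\frac13$ becomes $2/(d+2)$ in $d$ dimensions \cite{CN}. Mantica and Molinari \cite{MM} rewrote the theory as Einstein gravity with an extra source, a divergence-free conformal Killing tensor, and named it Conformal Killing Gravity (CKG). When $R$ is constant the vacuum equations say that the Ricci tensor is a Killing tensor,
\begin{equation}\label{killing}
\nabla_{(\alpha}R_{\mu\nu)}=0 .
\end{equation}
In Riemannian geometry this condition defines Gray's class $\mathcal A$ \cite{Gray}. Bueken and Vanhecke \cite{BV} classified its members with constant Ricci eigenvalues in dimension three, and the locally homogeneous ones in dimension four.

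We study (\ref{killing}) for the Kundt metrics \cite{Kundt,Exact}
\begin{equation}\label{kundt}
g=2du\left(dv+H(u,v,x^k)du+W_i(u,v,x^k)dx^i\right)+h_{ij}(u,x^k)dx^idx^j .
\end{equation}
The earlier work on these metrics in CKG is as follows.
\begin{enumerate}
\item Barnes \cite{Barnes} found the $pp$-wave vacua.
\item G\"urses, Heydarzade and \c{S}ent\"urk \cite{Gurses} treated $pp$-waves with wave fronts of constant curvature, and three families of waves on (anti-)de Sitter space. Among the three, only the Siklos family gave non-Einstein vacua.
\item Hervik and Pantohan \cite{HP} found vacua with constant scalar invariants (CSI) on the backgrounds $AdS_4$, $AdS_3\times\mathbb R$, $M_2\times H^2$ and $M_2\times S^2$, and higher-dimensional analogues. From examples they conjectured that the generalised Defrise metric on any solvegeometry background \cite{Solv} is a vacuum.
\end{enumerate}
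Each of these papers chooses a background and solves for one $v$-independent profile function.

Here we leave $H$, $W_i$ and $h_{ij}$ free. We assume only that the Ricci tensor has constant eigenvalues and is \emph{aligned}, meaning that $\partial_v$ is an eigenvector. Both conditions hold for every degenerate Kundt CSI metric. All metrics are smooth and all statements are local.

\begin{theorem}\label{main}
Let $g$ be a four-dimensional Kundt vacuum of CKG whose Ricci tensor is aligned and has constant eigenvalues. Near each point of an open dense set, $g$ is either Einstein or, up to a constant factor, isometric to a member of one of the seven families in Table \ref{tab}. Conversely, all members of these families are CKG vacua.
\end{theorem}

\begin{table}[ht]
\centering\small
\begin{tabular}{|c||c|l|l|l|}
\hline
Family & Equations & Background & Ricci eigenvalues & Known part\\
\hline\hline
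1 & (\ref{gE}), (\ref{fam1}) & Einstein, (\ref{bg}) & $\lambda,\lambda,\lambda,\lambda$ & $j=m=0$ \cite{Barnes,Gurses,HP}\\ \hline
2 & (\ref{gE}), (\ref{fam2}) & Einstein, (\ref{bg}) & $\lambda,\lambda,\lambda,\lambda$ & --\\ \hline
3 & \S\ref{sprod} & product of surfaces & $\lambda,\lambda,K,K$ & all (symmetric)\\ \hline
4 & (\ref{fam4}) & $M_2\times S^2$, $M_2\times H^2$ & $0,0,K,K$ & $b=0$ \cite{Gurses,HP}\\ \hline
5 & (\ref{fam5}) & $(A)dS_3\times\mathbb R$ & $\lambda,\lambda,\lambda,0$ & $w'=j=0$ \cite{HP}\\ \hline
6 & (\ref{fam6}) & $AdS_3\times\mathbb R$ & $-\frac12,-\frac12,-\frac12,0$ & --\\ \hline
7 & (\ref{fam7}) & warped 3-space $\times\,\mathbb R$ & $\lambda,\lambda,-\frac12,0$ & warped $AdS_3$ factor \cite{CN}\\ \hline
\end{tabular}
\caption{The non-Einstein vacua. The last column gives the cases that, to our knowledge, have appeared before in CKG.}\label{tab}
\end{table}

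Families 1 and 4 involve one linear second-order elliptic equation on a surface. The others are explicit up to quadratures. Section 2 proves Theorem \ref{main} and derives two consequences that need no Kundt assumption. Section 3 treats higher dimensions and proves the conjecture of \cite{HP}.

\section{Four-dimensional Kundt vacua}

\subsection{The field equations}\label{seq}
This subsection holds in any dimension. We use the frame
\[ \ell=\partial_v,\qquad n=\partial_u-H\partial_v,\qquad D_i=\partial_i-W_i\partial_v, \]
and define
\[ \kappa=\partial_vH,\qquad w_i=\partial_vW_i,\qquad a_i=D_iH-nW_i,\qquad B_{ij}=D_iW_j-D_jW_i . \]
The commutators and the Jacobi identities are
\begin{gather}
[n,\ell]=\kappa\ell,\qquad [D_i,\ell]=w_i\ell,\qquad [n,D_i]=a_i\ell,\qquad [D_i,D_j]=-B_{ij}\ell, \label{comm}\\
\partial_va_i=D_i\kappa-nw_i,\qquad \partial_vB_{ij}=2D_{[i}w_{j]},\qquad
2D_{[i}a_{j]}=2a_{[i}w_{j]}-(n+\kappa)B_{ij}. \label{jacobi}
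\end{gather}
Latin indices are moved with $h$. On transverse quantities, $\nabla_i$, $\Delta$ and $d$ refer to the transverse space at fixed $u$, and $\cD_i=\nabla_i-W_i\partial_v$.

One has $\Ric(\ell,\ell)=0$ and $\Ric(\ell,D_i)=\frac12\partial_vw_i$, so alignment means that $w$ is independent of $v$. Let $\lambda$ be the eigenvalue of $\ell$, and put
\[ A_{ij}=\Ric(D_i,D_j)-\lambda h_{ij},\qquad \psi_i=\Ric(n,D_i),\qquad \Phi=\Ric(n,n),\qquad F=\partial_v\kappa . \]
The standard curvature formulae (see e.g.\ \cite{Kundt}) give
\begin{equation}\label{ric0}
\lambda=F+\tfrac12\nabla^iw_i-\tfrac12|w|^2,\qquad
\lambda h_{ij}+A_{ij}=\Ric(h)_{ij}+\nabla_{(i}w_{j)}-\tfrac12w_iw_j ,
\end{equation}
so $F$ and $A$ are independent of $v$. We need the other components only when $h$ and $w$ are independent of $u$. Then
\begin{equation}\label{ric1}
\psi_i=D_i\kappa+\tfrac12(\cD^j-w^j)B_{ij},\qquad \Phi=-\cD^ia_i+\tfrac14B_{ij}B^{ij}.
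\end{equation}
These can be checked from $\Ric(X,Y)=\mathrm{div}\nabla_XY-X\,\mathrm{div}Y-\mathrm{tr}(\nabla X\circ\nabla Y)$, using (\ref{comm}) and the spacetime connection
\begin{gather*}
\nabla_\ell\ell=0,\quad \nabla_\ell n=\tfrac12w^iD_i,\quad \nabla_{D_i}\ell=\tfrac12w_i\ell,\quad \nabla_nn=-\kappa n-a^iD_i,\\
\nabla_{D_i}n=-\tfrac12w_in+\tfrac12B_i{}^jD_j,\quad \nabla_{D_i}D_j=\Gamma^k_{ij}D_k-\tfrac12B_{ij}\ell .
\end{gather*}

Return to general $h$ and $w$, and let $L,N,P_i$ be the momenta of a geodesic along $\ell,n,D_i$. Equation (\ref{killing}) says that
\[ Q=A^{ij}P_iP_j+2\psi^iP_iL+\Phi L^2 \]
is conserved. By (\ref{comm}), the Hamiltonian $LN+\frac12h^{ij}P_iP_j$ gives
\[ \dot L=(\kappa L+w^iP_i)L,\qquad
\dot P_i=(a_iL-w_iN+B_{ij}P^j)L-\tfrac12\partial_ih^{jk}P_jP_k, \]
while functions on spacetime evolve by $N\partial_v+Ln+P^iD_i$. The coefficients of the monomials in $\dot Q=0$ give the full set of vacuum equations:
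\begin{gather}
\nabla_{(k}A_{ij)}=0,\qquad \partial_v\psi_i=A_{ij}w^j,\qquad \partial_v\Phi=2\psi\cdot w, \label{K1}\\
\left[\tfrac12\partial_uA^{ij}+A^{ik}B_k{}^j+(\cD^j+w^j)\psi^i\right]P_iP_j=0\quad\text{for all }P, \label{K2}\\
(D_i+2w_i)\Phi+2\left[A_{ij}a^j+h_{ij}\,n\psi^j+\psi^jB_{ji}+\kappa\psi_i\right]=0, \label{K3}\\
(n+2\kappa)\Phi+2\psi\cdot a=0. \label{K4}
\end{gather}
We often differentiate these in $v$, using $\partial_vD_i=(D_i-w_i)\partial_v$ and $\partial_vn=(n-\kappa)\partial_v$. When $Aw=0$, equation (\ref{K4}) gives
\begin{equation}\label{K5}
\psi\cdot\partial_va+(n+\kappa)(\psi\cdot w)+F\Phi=0 .
\end{equation}

Three kinds of coordinate change preserve (\ref{kundt}).
\begin{itemize}
\item[(G1)] A shift of $v$ by a function of $(u,x^k)$ leaves the frame unchanged. If $w=-d\ln\Omega$ and $W=vw+W^0$, then $B=\Omega\,d(W^0/\Omega)$, and a shift can replace $W^0$ by any one-form with the same $B$.
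\item[(G2)] The change $u=U(\tilde u)$, $v=\tilde v/U'$ gives $\tilde\kappa=U'\kappa-U''/U'$, $\tilde\psi=U'\psi$ and $\tilde\Phi=U'^2\Phi$. It can remove an additive function of $u$ from $\kappa$, or a $u$-dependent factor from $\psi$ or $|\Phi|$.
\item[(G3)] A change $x=x(u,\tilde x)$ with velocity $X=\partial_ux$ sends $\psi$ to $\psi+AX$.
\end{itemize}

\subsection{The possible backgrounds}\label{sback}
Now let the dimension be four. Let $K$ be the Gauss curvature of $h$ and write $B=b\,\mathrm{vol}_h$. Whenever we distinguish between a quantity being zero or non-zero, we pass to a smaller open set on which it vanishes identically or nowhere. This accounts for the open dense set in Theorem \ref{main}. A prime denotes $\partial_y$. Subscripts $x,y$ on $w,a,\psi,W$ denote components, and coordinate subscripts on scalars denote derivatives.

The eigenvalues $\alpha,\beta$ of $A$ are constant. The case $A=0$ is solved in \S\ref{sein} and the case $\alpha=\beta\ne0$ in \S\ref{sprod}.

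Suppose $\alpha\neq\beta$. The first equation in (\ref{K1}) makes both unit eigenvector fields of $A$ geodesic, and hence parallel. By (G3) we may take $h=dx^2+dy^2$ and $A=\mathrm{diag}(\alpha,\beta)$. The $v$-derivative of (\ref{K2}) is $A^{ik}\nabla_kw^j\,P_iP_j=0$. Together with (\ref{ric0}) this gives
\begin{gather*}
\alpha\,\partial_xw_x=\beta\,\partial_yw_y=\alpha\,\partial_xw_y+\beta\,\partial_yw_x=0,\\
\partial_xw_x-\tfrac12w_x^2=\lambda+\alpha,\qquad \partial_yw_y-\tfrac12w_y^2=\lambda+\beta,\qquad \partial_xw_y+\partial_yw_x=w_xw_y .
\end{gather*}
One eigenvalue, say $\alpha$, is non-zero. Then $w_x$ is constant, $\partial_xw_y=0$, and $w_xw_y=0$. After interchanging $x$ and $y$ if necessary, the one-form is $w(u,y)\,dy$, where
\begin{equation}\label{flat}
\alpha=-\lambda,\qquad w'-\tfrac12w^2=\lambda+\beta,\qquad \beta w'=0 .
\end{equation}
The equation for $w$ is autonomous, so a $u$-dependent shift of $y$ makes $w$ independent of $u$.

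Put $p=\psi_x$, $q=\psi_y$ and $s=D_x\kappa$. Then $p,s,b$ are independent of $v$, while $q_v=\beta w$ and $\Phi_v=2wq$. Equations (\ref{ric1}), (\ref{K2}) and (\ref{K3}) become
\begin{gather}
p=s+\tfrac12(b'-wb),\qquad q=D_y\kappa-\tfrac12b_x,\qquad \Phi=-D_xa_x-D_ya_y+\tfrac12b^2, \label{f1}\\
p_x=0,\qquad (D_y+w)q=0,\qquad (\alpha-\beta)b+D_xq+p'+wp=0, \label{f2}\\
D_x\Phi+2(\alpha a_x+np-bq+\kappa p)=0,\qquad (D_y+2w)\Phi+2(\beta a_y+nq+bp+\kappa q)=0. \label{f3}
\end{gather}
We solve these for $\beta=0$ in \S\ref{sads} and for $\beta\neq0$ in \S\ref{swarp}. The four subsections that follow therefore cover all cases. In each one the field equations are reduced to an equivalent system for a metric in normal form, so the converse part of Theorem \ref{main} is obtained at the same time.

\subsection{Solutions with Einstein backgrounds}\label{sein}
Let $A=0$. The backgrounds that occur are $2\Omega(y)\,du\,dV+f(y)^2dx^2+dy^2$, where
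\begin{equation}\label{bg}
\Omega=r^2,\quad f^2=-\frac{\lambda r^2}{3}+\frac mr,\quad dy=\frac{dr}{f};
\qquad\text{or}\qquad \lambda=0,\quad\Omega=1,\quad f=1\text{ or }f=y .
\end{equation}
Here $m$ is a constant, which we take to be zero for the two flat backgrounds. The non-Einstein vacua are
\begin{equation}\label{gE}
g=2\Omega\,du\left[dV+\omega(u,y)\,dx+\big(\kappa(u)V+\cH(u,x,y)\big)du\right]+f^2dx^2+dy^2,
\end{equation}
in two families. Write $\Box=f^{-2}\partial_x^2+(f\Omega)^{-1}\partial_y\,f\Omega\,\partial_y$. \textbf{Family 1} has traceless Ricci tensor of type N:
\begin{equation}\label{fam1}
\kappa=0,\qquad \omega'=\frac{j(u)f}{\Omega^2},\qquad \Box\cH=\frac{j^2}{2\Omega^3}+c\,\Omega,\qquad c=\text{const}\neq0 .
\end{equation}
\textbf{Family 2} has traceless Ricci tensor of type III:
\begin{equation}\label{fam2}
\begin{gathered}
\left(\frac{\Omega^2\omega'}{f}\right)'=-2f\Omega^2,\qquad
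\cH=G(u,y)-\kappa x\omega+\left(\kappa^2+\tfrac12\kappa_u\right)x^2,\\
\Box G=\frac{\Omega\,\omega'^2}{2f^2}-2\Omega\omega-\frac{\kappa_u+2\kappa^2}{f^2}.
\end{gathered}
\end{equation}
The function $\kappa(u)$ is arbitrary if $f^2=\Omega$, that is, for $f=\Omega=1$ and for $m=0$, $\lambda=-3$. Otherwise $\kappa=0$.

For the proof, note that $\psi$ is independent of $v$ and that (\ref{ric0}) reads
\begin{equation}\label{qe}
\nabla_{(i}w_{j)}-\tfrac12w_iw_j=(\lambda-K)h_{ij},\qquad F=K+\tfrac14|w|^2 .
\end{equation}

\paragraph{Step 1: a normal form.}
Suppose that $F=0$, $h=f(u,y)^2dx^2+dy^2$ and $w=w_y(u,y)\,dy$. Then (\ref{qe}) gives
\[ w_y'=\lambda+\tfrac34w_y^2,\qquad w_yf'/f=\lambda+\tfrac14w_y^2 . \]
If $w=0$, then $\lambda=K=0$ and we may use Cartesian or polar coordinates. Otherwise a shift of $y$ makes $w_y=-2r'/r$ independent of $u$. The two equations give $f'/f=r''/r'$, so $f=r'$ after rescaling $x$. The second equation is then $\partial_r(rf^2)=-\lambda r^2$. In both cases we obtain (\ref{bg}), with $w=-d\ln\Omega$.

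For $h=f(y)^2dx^2+dy^2$, $w=-d\ln\Omega(x,y)$ and $F=0$, equation (\ref{ric1}) gives
\begin{equation}\label{psiE}
\psi_x=\kappa_x+\frac{f(\Omega b)'}{2\Omega},\qquad \psi_y=\kappa'-\frac{(\Omega b)_x}{2f\Omega}.
\end{equation}
If on a background (\ref{bg}) we have $\kappa=\kappa(u)$ and $b_x=0$, then (G1) and $v=\Omega V$ bring the metric to the form (\ref{gE}). In that form
\begin{equation}\label{aE}
fb=-\Omega\omega',\quad a_x=\Omega(\cH_x-\kappa\omega-\omega_u),\quad a_y=\Omega\cH',\quad \Phi=-\Omega\Box\cH+\tfrac12b^2 .
\end{equation}

\paragraph{Step 2: the case $\psi=0$.}
The metric is not Einstein, so $\Phi\ne0$. The field equations are $\Phi_v=0$, $d\Phi+2\Phi w=0$ and $\Phi_u+2\kappa\Phi=0$. Thus $F=0$ and $w=-2\,d\ln|\Phi|^{1/4}$. By (\ref{qe}) the Hessian of $|\Phi|^{1/4}$ is proportional to $h$. If $w\ne0$, Brinkmann's lemma \cite{Brinkmann} then gives $h=f(u,y)^2dx^2+dy^2$ with $\Phi=\Phi(u,y)$.

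Step 1 therefore applies. By (G2) we can arrange $\Phi=-c\,\Omega^2$ with $c$ constant, and then $\kappa=0$. Equation (\ref{psiE}) says that $\Omega b=-j(u)$, and (\ref{aE}) gives family 1.

\paragraph{Step 3: the transverse geometry when $\psi\ne0$.}
Equation (\ref{K2}) reads $\nabla_{(i}\psi_{j)}+w_{(i}\psi_{j)}=0$. Its component orthogonal to $\psi$ says that the curves orthogonal to $\psi$ are geodesics. So we may write $h=f^2dx^2+dy^2$ and $\psi^i\partial_i=\Omega\,\partial_x$, where for now $f$ and $\Omega$ depend on $(u,x,y)$. In the frame $e_1=f^{-1}\partial_x$, $e_2=\partial_y$, the other two components are
\[ w_1=-e_1\ln(f\Omega),\qquad w_2=-\Omega'/\Omega . \]
The $v$-derivative of (\ref{K3}) is $\mathcal L_\psi w+(\psi\cdot w)w+F\psi=0$, that is,
\[ e_1w_1=-F,\qquad e_1w_2=0 . \]
Hence (\ref{qe}) becomes
\begin{equation}\label{qe2}
\frac{f'}fw_2=\lambda+\tfrac34w_1^2+\tfrac14w_2^2,\qquad w_2'-\tfrac12w_2^2=\lambda-K,\qquad w_1'-\frac{f'}fw_1=w_1w_2 .
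\end{equation}
The second equation gives $e_1K=0$, so $e_1F=-\frac12Fw_1$ by (\ref{qe}). On the other hand, the $v$-derivative of (\ref{K5}) is $e_1F=-2Fw_1$. Thus $Fw_1=0$. Since $F=-e_1w_1$, it follows that $F=0$.

If $w=0$, then $\psi$ is a Killing vector of the flat plane, and we can take $f=1$ or $f=y$. The case $w_2=0\ne w_1$ is impossible, since (\ref{qe2}) would give $f'=0$, whereas $K=-\frac14w_1^2\neq0$. If $w_2\ne0$, then $f'/f$ is independent of $x$. Redefining $x$ gives $f_x=0$ and $w=-d\ln\Omega$. For $w_1=0$ this is the situation of Step 1.

For $w_1\neq0$, the equation $dw=0$ gives $(fw_1)'=0$. Then (\ref{qe2}) gives $w_2=-2f'/f$ and $\lambda=-\frac34|w|^2$. Scale so that $\lambda=-3$ and $fw_1=2$. Then $f'^2=f^2-1$, and after a shift of $y$,
\begin{equation}\label{dil}
f=\cosh y,\qquad \Omega=e^{-2x}f^2 .
\end{equation}
In every case we use (G2) to make $\Omega$ independent of $u$. The background is thus (\ref{bg}) or (\ref{dil}), with $\psi_x=f^2\Omega$ and $\psi_y=0$. In terms of $\Psi=\Phi/\Omega^2$, the remaining field equations are
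\begin{equation}\label{PsiE}
\Psi_v=\frac{2w_x}\Omega,\qquad D_x\Psi=-\frac{2\kappa f^2}\Omega,\qquad D_y\Psi=-\frac{2fb}\Omega,\qquad n\Psi=-2\kappa\Psi-\frac{2a_x}\Omega .
\end{equation}

\paragraph{Step 4: the backgrounds (\ref{bg}).}
Equation (\ref{K5}) gives $\kappa_x=0$. Then (\ref{psiE}) gives $(\Omega b)'=2f\Omega^2$ and $b_x=2f\kappa'$, so $(\Omega f\kappa')'=0$. The condition $\Psi_{xy}=\Psi_{yx}$ is $(\kappa f^2/\Omega)'=2\kappa'f^2/\Omega$, so $\kappa$ is a function of $u$ times $f^2/\Omega$.

Now $\Omega f(f^2/\Omega)'$ equals $-3mf^2/r^2$ on the first background in (\ref{bg}), and $2y^2$ on the polar one. It is therefore constant only when $f^2/\Omega$ is constant. Hence $\kappa=0$, unless $f^2=\Omega$ up to scale, in which case $\kappa=\kappa(u)$.

So $b_x=0$ and the metric is (\ref{gE}). The first equation of (\ref{fam2}) is $(\Omega b)'=2f\Omega^2$. We are free to add a function of $u$ to $\omega$, so (\ref{PsiE}) integrates to $\Psi=2(\omega-\kappa x)$. By (\ref{aE}), the last equation of (\ref{PsiE}) is
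\[ \cH_x=-\kappa\omega+(\kappa_u+2\kappa^2)x . \]
Insert this into the formula for $\Phi$ in (\ref{aE}). The terms linear in $x$ cancel, because $\Box\omega=-2\Omega$ when $f^2=\Omega$. What remains is the equation for $G$ in (\ref{fam2}).

\paragraph{Step 5: the background (\ref{dil}) carries no solution.}
Put $X=e^{-2x}$. Equation (\ref{K5}) gives $\kappa=Xk(u,y)$. Applying $[D_x,D_y]=-fb\,\partial_v$ to $\Psi$ gives $b_x=Xfk'$. Then (\ref{psiE}) gives
\begin{equation}\label{kode}
b=-\tfrac12Xfk',\qquad (f^3k')'=-4(f^5+2fk),
\end{equation}
so that $D_x\Psi=-2k$ and $D_y\Psi=k'$. Applying $[n,D_x]$ and $[n,D_y]$ to $\Psi$ gives
\[ D_xa_x=\Omega(k_u+2\kappa\Psi+2\kappa k),\qquad
(D_y+w_y)a_x=2a_y-\tfrac12\Omega(k_u'+2\kappa'\Psi+2\kappa k'). \]
The last identity in (\ref{jacobi}) and the formula for $\Phi$ in (\ref{ric1}) now determine both derivatives of $fa_y$:
\begin{align*}
D_x(fa_y)&=-X^2f^3k'\left(\Psi+\tfrac12k\right),\\
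D_y(fa_y)&=-X^2(f^5+2fk)\Psi-Xfk_u-2X^2fk^2+\tfrac18X^2f^3k'^2 .
\end{align*}
Using (\ref{kode}), these give
\[ [D_x,D_y](fa_y)=2Xfk_u+X^2\left(8fk^2+f^3k'^2\right). \]
By (\ref{comm}) and (\ref{jacobi}) the left side equals $-f^2b\kappa'=\frac12X^2f^3k'^2$. The coefficient of $X^2$ gives $16k^2+f^2k'^2=0$. So $k=0$, which contradicts (\ref{kode}). This completes the case $A=0$.

\paragraph{Examples.}
Family 1 contains $\omega=0$, $\cH=\frac c5\int r^3f^{-2}dr$, which is the Defrise solution when $m=0$. For $m\ne0$ the constant $\lambda$ may have either sign. The boost weight zero curvature components depend only on $(h,w,F)$, so in families 1 and 2 the square of the Weyl tensor has its background value,
\begin{equation}\label{weyl}
C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu}=12m^2/r^6 .
\end{equation}
The vacua with $m\neq0$ are therefore not CSI. Setting $c=0$ gives Einstein waves with a null Killing vector; compare \cite{Exact,GV}. The simplest member of family 2 is
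\[ g=2du\left(dv-y^2dx+\tfrac13y^4du\right)+dx^2+dy^2 . \]

\subsection{Solutions with products of surfaces as backgrounds}\label{sprod}
Let $A=\alpha h$ with $\alpha\ne0$. \textbf{Family 3} consists of the products of a Lorentzian and a Riemannian surface with different constant curvatures $\lambda$ and $K$. \textbf{Family 4} is
\begin{equation}\label{fam4}
g=2du\left(dv+b\,\vartheta+H(x,y)\,du\right)+h,\qquad d\vartheta=\mathrm{vol}_h,\qquad \Delta H=2KH .
\end{equation}
Here $h$ has constant curvature $K\ne0$, $\vartheta$ is a fixed one-form on the surface, and $b$ is a constant. Terms such as $b\,\vartheta$ are known in general relativity from gyratons \cite{Gyr}.

The $v$-derivative of (\ref{K2}) gives $\nabla_{(i}w_{j)}=0$. By (\ref{ric0}), $w_iw_j$ is then proportional to $h_{ij}$, so $w=0$, $F=\lambda$ and $K=\lambda+\alpha$. Use (G3) to make $h$ independent of $u$. Equation (\ref{K2}) now says that $\psi$ is a Killing vector of $h$ for each $u$. The isometries with velocity $-\psi/\alpha$ set $\psi=0$. The equations left are
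\[ \Phi_v=0,\qquad d\Phi+2\alpha a=0,\qquad \Phi_u+2\kappa\Phi=0 . \]
Thus $D_i\kappa=\partial_va_i=0$, and (\ref{ric1}) gives $b=b(u)$.

If $\lambda\ne0$, shift $v$ so that $\kappa=\lambda v$. Then $W=0$, $\Phi=0$ and $dH=a=0$. This is family 3.

If $\lambda=0$, then $\kappa=\kappa(u)$ is removed by (G2), and (G1) gives $W=b(u)\vartheta$. The form $a=dH-b_u\vartheta$ is closed, so $b$ is constant. Since $\Phi_u=0$ and $d(\Phi+2KH)=0$, a shift of $v$ by a function of $u$ arranges $H_u=0$ and $\Phi+2KH=\frac12b^2$. Since $\Phi=-\Delta H+\frac12b^2$, this is family 4.

\subsection{Solutions with $(A)dS_3\times\mathbb R$ backgrounds}\label{sads}
Let $\beta=0$ in (\ref{flat}). Then $\lambda\neq0$, $w'=\lambda+\frac12w^2$ and $F=\frac12w'$. \textbf{Family 5} is
\begin{equation}\label{fam5}
\begin{gathered}
g=2du\left[dv+vw\,dy+\left(\tfrac14w'v^2+G\right)du\right]+\big(dx+j(u)y\,du\big)^2+dy^2,\\
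G=G_1(u,y)+e^{-2wy}(c_2\cos wx+c_3\sin wx),\qquad (G_1'+wG_1)'+\tfrac12j^2=c_1e^{-2wy}.
\end{gathered}
\end{equation}
The constants $c_1,c_2,c_3$ vanish unless $w$ is constant, and $c_2,c_3$ also vanish unless $j=0$. \textbf{Family 6} is
\begin{equation}\label{fam6}
\begin{gathered}
g=2du\left[dv+(v-2e^{-y}\cos x)\,dy+H\,du\right]+dx^2+dy^2,\\
H=-2ve^{-y}\cos x+e^{-2y}(2\cos2x-4+c\sin x)+C(u),
\end{gathered}
\end{equation}
with $c$ constant and $C$ arbitrary. Family 5 includes waves on $dS_3\times\mathbb R$ with an arbitrary profile $j(u)$. Family 6 has Segre type $\{31\}$ where $\cos x\ne0$.

The $v$-derivatives of (\ref{f3}) are
\begin{equation}\label{vf3}
\lambda s=Fp+wq_x,\qquad w'q=0 .
\end{equation}
By (\ref{f2}), $\lambda b=q_x+p'+wp$. Substituting for $s$ and $b$ in the first equation of (\ref{f1}) gives $p''=0$. A $u$-dependent shift of $x$ removes the constant term of $p$, so we may write
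\[ p=-\lambda t,\qquad t=j(u)\,y . \]

\paragraph{The case $q=0$.}
Here $b=-(j+wt)$, so by (G1) we may take $W=vw\,dy+t\,dx$. By (\ref{f1}) and (\ref{vf3}), $\kappa-Fv$ depends only on $u$, and (G2) removes it. Write $H=\frac12Fv^2+\frac12t^2+G(u,x,y)$. Then (\ref{f1}) gives $\Phi=\Psi-\lambda t^2$, where now
\begin{equation}\label{Psi5}
\Psi=-G_{xx}-(G'+wG)'-\tfrac12j^2 .
\end{equation}
Equations (\ref{f3}) and (\ref{K4}) reduce to
\[ \Psi_x=2\lambda G_x,\qquad \Psi'+2w\Psi=0,\qquad \Psi_u-t\Psi_x+w'v\Psi=0 . \]
If $w'\ne0$, then $\Psi=G_x=0$. If $w$ is constant, then $\Psi=\varphi(x)e^{-2wy}$ with $j\varphi_x=0$, and the $x$-derivative of (\ref{Psi5}) is $\varphi_{xxx}+w^2\varphi_x=0$. Together these cases give family 5.

\paragraph{The case $q\ne0$.}
By (\ref{vf3}), $w$ is constant. Scale so that $w=1$ and $\lambda=-\frac12$, and put $E=e^{-y}$. Then $q=z(u,x)E$, $\kappa_x=-2q_x$ and $\kappa'=q-q_{xx}$. After using (G2), this gives
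\[ z_{xx}+z=c_0(u),\qquad \kappa=(c_0-2z)E . \]
Equation (\ref{K5}) becomes $z_u=jyz_x$. So $z_u=jz_x=0$, and $c_0$ is constant.

Since $b=\kappa_x-j-t$, we may take $W=(v+\kappa)dy+t\,dx$. Write $H=\kappa v+\frac12t^2+G(u,x,y)$. Then $\Phi=2qv+\frac12t^2+\Psi$, where
\begin{equation}\label{Psi6}
\Psi=-G_{xx}-G''-G'-3\kappa^2+2q_x^2-\tfrac12j^2 .
\end{equation}
The terms of (\ref{f3}) and (\ref{K4}) that contain $v$ cancel. The other terms give
\begin{gather}
(G+\Psi+2q^2)_x+2jq=0,\qquad \Psi'+2\Psi=0, \label{e1}\\
tG_x+2q(G'+jt-\kappa^2)+\Psi_u+2\kappa\Psi=0 . \label{e2}
\end{gather}
In particular $\Psi=\varphi(u,x)E^2$.

Suppose $j\ne0$. Then $z$ is constant and $\kappa=-q$. By (\ref{e1}), the $x$-derivative of (\ref{e2}) is
\[ 2z\varphi_xE-jy\varphi_{xx}+\varphi_{ux}+4jz^2=0 . \]
The functions $E,y,1$ are linearly independent. So $\varphi_x=0$ and then $jz^2=0$, a contradiction.

Hence $j=0$, and (\ref{e1}) gives $G=-\theta E^2+\gamma(u,y)$ with $\theta=\varphi+2z^2$. Equation (\ref{e2}) holds exactly when $\gamma'=\gamma_1(u)E+\gamma_2(u)E^2$ and
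\begin{equation}\label{e3}
c_0(\theta+2z^2-c_0z)+\gamma_2z=0,\qquad \theta_u=-2\gamma_1z .
\end{equation}
Equation (\ref{Psi6}) becomes
\begin{equation}\label{e4}
\theta_{xx}+\theta+2z^2+2z_x^2-3(c_0-2z)^2+\gamma_2=0 .
\end{equation}
If $c_0\ne0$, solving (\ref{e3}) for $\theta$ turns (\ref{e4}) into $z_x^2+(c_0-2z)^2=0$. This is incompatible with $z_{xx}+z=c_0$.

So $c_0=\gamma_2=0$. Translating $x$ and rescaling $u$, we get $z=\cos x$. Then (\ref{e3}) and (\ref{e4}) give
\[ \theta=4-2\cos2x-c\sin x-2\sigma(u)\cos x,\qquad \gamma=-\sigma_uE+C(u). \]
The shift $v\to v+\sigma E$ removes $\sigma$ and leaves family 6.

\subsection{Solutions with warped backgrounds}\label{swarp}
Let $\beta\ne0$ in (\ref{flat}). Then $w^2=2(\alpha-\beta)$ is a non-zero constant. Scale so that $w=1$, which gives $\alpha=-\lambda=\beta+\frac12$ and $F=-\beta$. \textbf{Family 7} is
\begin{equation}\label{fam7}
g=2du\Big[dv+v\,dy+ce^{-2y}dx+\Big(-\tfrac12\beta v^2+\tfrac14c^2e^{-4y}+C_1(u)x+C_0(u)\Big)du\Big]+dx^2+dy^2 .
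\end{equation}
The constant $c$ vanishes unless $\beta=1$, and the function $C_1$ vanishes unless $\beta=-\frac12$. For $c=C_1=0$ the metric is the product of a line and a three-space fibred over a Lorentzian surface of constant curvature. These three-spaces include warped $AdS_3$, a known vacuum of three-dimensional CKG \cite{CN}. Thus only two values of $\beta$ admit waves.

The $v$-derivative of the second equation in (\ref{f3}) is $\beta(D_y\kappa-q)=0$. So $q=D_y\kappa$ and $b_x=0$, and then $s_x=0$ by (\ref{f1}). The commutators give $D_xq=s'+\beta b$. Equations (\ref{f1}), (\ref{f2}) and the $v$-derivative of the first equation in (\ref{f3}) now read
\[ 2p=2s+b'-b,\qquad \alpha b+s'+p'+p=0,\qquad \beta p=\alpha s+s' . \]
Both $\partial_v$ and $D_y$ annihilate $\kappa+q$. Hence $\eta=D_x(\kappa+q)=s+s'+\beta b$ is independent of $y$. Eliminating $p$ and $b$ gives
\[ s''+2s'+\eta=0,\qquad s''+(1+\beta)s'+\alpha\eta=0, \]
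whose difference is $(\beta-1)s'+(\beta-\frac12)\eta=0$.

If $\beta=1$, then $\eta=0$. If $\beta\ne1$, then $s''=0$, so $\eta=-2s'$ and $\beta s'=0$. In both cases $\eta=0$ and $s=s_0(u)+c(u)e^{-2y}$, with $c=0$ unless $\beta=1$. A shift of $x$ with velocity $X$ adds $\beta X$ to $s$, so we may set $s_0=0$. Then $b=s$ and $p=-\frac12s$.

Now $\kappa+q$ depends only on $u$, and (G2) removes it. Shift $v$ so that $q=-\kappa=\beta v$. The relations $D_y\kappa=q$ and $D_x\kappa=s$ give $W=v\,dy+s\,dx$. With $H=-\frac12\beta v^2+G(u,x,y)$, equation (\ref{f1}) gives $\Phi=\beta v^2+\Psi$, where
\begin{equation}\label{Psi7}
\Psi=-G_{xx}-G''-G'+\tfrac32s^2 .
\end{equation}
Equations (\ref{f3}) and (\ref{K4}) are equivalent to
\[ 2\alpha G_x+\Psi_x=4s_u,\qquad \Psi'+2(1+\beta)\Psi=0,\qquad G'=\Psi+\tfrac12s^2,\qquad \Psi_u=s(G_x-s_u). \]
The $y$-derivative of the first is $\Psi_x=8s_u$. When $\beta=1$ we have $\Psi\propto e^{-4y}$ and $s\propto e^{-2y}$, and otherwise $s=0$. So $\Psi_x=s_u=0$, and therefore $\alpha G_x=0$ and $G_x'=0$.

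Equation (\ref{Psi7}) becomes $G_{xx}=2\beta\Psi+3s^2$. If $\alpha\ne0$, the left side vanishes. If $\alpha=0$, the left side is independent of $y$ and the right side is proportional to $e^{-y}$, so both vanish. Thus $\Psi=-\frac32s^2$, $G'=-s^2$ and $G_{xx}=0$. This is family 7, and Theorem \ref{main} is proved.

\subsection{Vacua without a Kundt assumption}
Coley, Hervik and Pelavas \cite[Theorem 2.1]{CSI} showed that a four-dimensional CSI spacetime is locally homogeneous or degenerate Kundt. In the second case the Ricci tensor is aligned and has constant eigenvalues. Theorem \ref{main} therefore gives the following.

\begin{corollary}
A four-dimensional CSI vacuum of CKG that is not locally homogeneous is, near each point of an open dense set, Einstein or homothetic to a metric in Table \ref{tab}.
\end{corollary}

When the Ricci tensor has a single eigenvalue, no exception is needed for homogeneous spaces.

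\begin{corollary}\label{cds}
Let the Ricci tensor of a four-dimensional CKG vacuum have a single, constant eigenvalue $\lambda$. Near each point of an open dense set, the metric is Einstein or homothetic to a member of family 1 or 2. In particular, a CKG vacuum with the same polynomial invariants of the Riemann tensor as de Sitter space is Einstein.
\end{corollary}

\begin{proof}
Where $\Ric-\lambda g$ is non-zero, it is nilpotent. In Lorentzian signature its quadratic form is then $Q=LM$, where $L$ and $M$ are the momenta along a null vector $\ell$ and a vector orthogonal to $\ell$. If $M\propto L$, rescale $\ell$ so that $Q=\pm L^2$, which gives $\dot L=0$. Otherwise $\dot LM=-L\dot M$ shows that $L$ divides $\dot L$.

In both cases $\nabla_{(\mu}\ell_{\nu)}=\xi_{(\mu}\ell_{\nu)}$ for some $\xi$. So $\ell$ is geodesic, shear-free and expansion-free. Since $\Ric(\ell,\ell)=0$, the Raychaudhuri equation shows that it is also twist-free. Thus the metric is Kundt, with aligned Ricci tensor and $A=0$, and \S\ref{sein} applies.

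The invariants of de Sitter space imply a single eigenvalue $\lambda>0$ and $C_{\alpha\beta\mu\nu}C^{\alpha\beta\mu\nu}=0$. But $\lambda>0$ requires $m\neq0$ in (\ref{bg}), which (\ref{weyl}) excludes. So the metric is Einstein on a dense set, and hence everywhere.
\end{proof}

\section{Vacua in higher dimensions}
Consider, in any dimension, the metrics
\begin{equation}\label{hd}
g=2\Omega(x^k)\,du\left(dV+\cH(u,x^k)\,du\right)+h_{ij}(x^k)dx^idx^j .
\end{equation}
These are waves of Garfinkle--Vachaspati type \cite{GV} on the background $\cH=0$, and they include all the metrics solved for in \cite{HP}. Put $v=\Omega V$ and $\Box=\Omega^{-1}\nabla^i\,\Omega\nabla_i$. In the notation of \S\ref{seq},
\[ w=-d\ln\Omega,\qquad \kappa=0,\qquad B=0,\qquad\psi=0,\qquad a=\Omega\,d\cH,\qquad \Phi=-\Omega\Box\cH . \]
Suppose the background is a vacuum with constant Ricci eigenvalues. Equations (\ref{K1}) and (\ref{K2}) then hold for every $\cH$, and (\ref{K3}) and (\ref{K4}) become
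\begin{equation}\label{hdeq}
d\left(\Omega^{-1}\Box\cH\right)=2\Omega^{-1}A\,d\cH,\qquad \partial_u\Box\cH=0 .
\end{equation}
The first equation of (\ref{ric0}) also gives the identity
\begin{equation}\label{boxO}
\Box\Omega=\left(|w|^2-2\lambda\right)\Omega .
\end{equation}

\subsection{Einstein and product backgrounds}
\begin{theorem}\label{thd}
(a) If the background of (\ref{hd}) is Einstein, then $g$ is a CKG vacuum if and only if $\Box\cH=c\,\Omega$ for a constant $c$. It is Einstein if and only if $c=0$.

(b) Let the background be the product of an Einstein metric $2\Omega(x)\,du\,dV+h_1(x)$ with constant $\lambda$ and a Riemannian Einstein metric $h_2(z)$ with constant $\mu\ne\lambda$. Then $g$ is a CKG vacuum if and only if
\[ \cH=G(u,x)+\Omega\,S(z),\qquad \Box G=c\,\Omega, \]
for a constant $c$, where either $S=0$, or $|w|^2$ is constant and
\begin{equation}\label{helm}
\Delta_{h_2}S+\left(|w|^2-2\mu\right)S+c=0 .
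\end{equation}
\end{theorem}

\begin{proof}
Part (a) is (\ref{hdeq}) with $A=0$. In part (b), $A=(\mu-\lambda)h_2$. The $u$- and $x$-equations of (\ref{hdeq}) say that $\Omega^{-1}\Box\cH=2(\mu-\lambda)S(z)$ for some function $S$. The $z$-equations say that $G=\cH-\Omega S$ is independent of $z$. By (\ref{boxO}), the first relation becomes
\[ \Delta_{h_2}S+\left(|w|^2-2\mu\right)S+\Omega^{-1}\Box G=0 . \]
If $S$ is constant, then $\Box\cH$ is a constant multiple of $\Omega$, and we absorb $\Omega S$ into $G$. Otherwise, differentiating in both $x$ and $z$ shows that $|w|^2$ is constant, and the equation separates as stated. The converse follows by substitution in (\ref{hdeq}).
\end{proof}

For example, $AdS_3\times H^2$ with curvatures $-1$ and $-q^2$ has $|w|^2=4$ and $\mu=-q^2$. Equation (\ref{helm}) then has the coefficient $4+2q^2$ found in \cite{HP}. The separated form was an ansatz there. Part (b) shows that it is forced whenever $\mu\ne\lambda$.

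\subsection{Solvegeometry gravitational waves}
The solvegeometry waves of \cite{Solv} have the form (\ref{hd}) with
\[ \Omega=e^{-\nu t},\qquad h=dt^2+h_t . \]
Here $\nu$ is a constant, $h_t$ is a left-invariant metric on a nilpotent group, and the background is Einstein with $\lambda<0$. The generalised Defrise spacetime has $\cH=c_1e^{-\nu t}$ with $c_1\ne0$. The next result proves the conjecture of \cite{HP}, together with a converse.

\begin{corollary}
On every solvegeometry background, the generalised Defrise spacetime is a non-Einstein CKG vacuum. Moreover, a solvegeometry wave is a CKG vacuum if and only if $\cH=c_1e^{-\nu t}+\cH_0$, where $c_1$ is a constant and $\cH_0$ is the profile of an Einstein wave.
\end{corollary}

\begin{proof}
We have $w=\nu\,dt$, so (\ref{boxO}) gives $\Box\Omega=(\nu^2-2\lambda)\Omega$ with $\nu^2-2\lambda>0$. Thus $\Box\cH=c\,\Omega$ is equivalent to $\Box(\cH-c_1\Omega)=0$, where $c_1=c/(\nu^2-2\lambda)$. Now apply Theorem \ref{thd}(a).
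\end{proof}

The group structure plays no part in this proof. It works for any Einstein background of the form (\ref{hd}) on which $|w|^2$ is a constant different from $2\lambda$.

\section{Discussion}
We have listed all four-dimensional non-Einstein Kundt vacua of CKG with aligned Ricci tensor and constant Ricci eigenvalues. The list contains solutions that the single-profile ansatz cannot produce, such as families 2 and 6, whose Ricci tensors have a Jordan block of size three. We have not tried to remove every redundant function from the families.

Hervik and Pantohan asked what could select our universe among so many vacua. Corollary \ref{cds} gives a partial, kinematical answer. Minkowski and anti-de Sitter space each share their curvature invariants with infinite-dimensional families of non-Einstein vacua, whereas de Sitter space shares its invariants with none. Whether de Sitter space is a dynamical attractor in CKG is a separate question, which we have not addressed.

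Kundt vacua with non-constant Ricci eigenvalues or non-aligned Ricci tensor are not covered by Theorem \ref{main}. The equations of \S\ref{seq} hold in every dimension, and could be used to extend the classification beyond four dimensions.

\end{document}
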